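\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\bB}{\bar{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Weak Error for Local Stochastic Volatility Particles\\
without Propagation of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friz, Jourdain, Wagenhofer and Zhou bounded the weak error of the half-step
particle scheme for local stochastic volatility models by $h+\delta^{1-}$ plus
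a propagation of chaos term. Here $h$ is the step size and $\delta$ a
regularisation parameter. The extra term is $N^{-1/2}$, for $N$ particles, times
a factor that is more than exponentially large in $1/h$.

We give a short proof of their theorem, which shows that the extra term can be
dropped. The kernel of the scheme is the density of its last Gaussian increment.
Because of this, the finite particle system is itself calibrated, up to an
explicit defect caused by $\delta$, and no mean-field limit is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a real Brownian motion and $\xi$ a positive volatility process. In
Bachelier form, the local stochastic volatility model calibrated to a function
$\sigma$ is
\begin{equation}\label{Eq:LSV}
 dX_t=\frac{\xi_t}{\sqrt{\E[\xi_t^2|X_t]}}\,\sigma(t,X_t)\,dW_t,\qquad X_0=x_0 .
\end{equation}
The denominator is chosen so that, by Gy\"ongy's theorem \cite{Gyongy}, a
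solution shares its time marginals with the local volatility model
\begin{equation}\label{Eq:target}
 dY_t=\sigma(t,Y_t)\,dW_t,\qquad Y_0=x_0 .
\end{equation}

Solutions of \eqref{Eq:LSV} have been constructed only under additional
hypotheses, see for instance \cite{JZ,LSZ,Mustapha}. The model is nevertheless
simulated routinely, by the particle method of Guyon \& Henry-Labord\`ere
\cite{GHL}. Particle approximations of regularised versions of \eqref{Eq:LSV} are
analysed in \cite{BBBS,RT}. Friz, Jourdain, Wagenhofer \& Zhou \cite{FJWZ} compare
a particle scheme directly with \eqref{Eq:target} and track all of its
parameters. The purpose of this note is a simpler proof of their main theorem.

We keep their setting. Let $B,\bB,Z$ be independent Brownian motions, let $\xi$
be adapted to the filtration generated by $B$, and put $W=\rho B+\rhobar\bB$ with
$\rhobar=\sqrt{1-\rho^2}$.

\begin{assumption}\label{Ass:rho}
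The correlation satisfies $\rho^2<1$.
\end{assumption}

\begin{assumption}\label{Ass:coeff}
The function $\sigma$ is of class $C^4$ on $[0,T]\times\R$ and is bounded together
with its derivatives. For some constants $c>0$ and $0<a<1<b$ we have
$\sigma\ge c$ and $a\le\xi\le b$. We set $c_{min}=ac/(2b)$.
\end{assumption}

Fix $N\ge1$, $\delta\in[0,1)$ and a step $h$ with $n=T/h\in\mathbb N$. Write
$t_j=jh$ and $\Delta B_j=B_{t_{j+1}}-B_{t_j}$, and likewise for $\bB$ and $Z$.
Take independent copies $(\xi^i,B^i,\bB^i,Z^i)_{i\le N}$ of $(\xi,B,\bB,Z)$. The
\emph{half-step particle scheme} starts from $X_0^i=x_0$ and, for $0\le j<n$, sets
\begin{equation}\label{Eq:scheme}
\begin{aligned}
 \eta^i_j&=\sigma(t_j,X^i_{t_j})\,\xi^i_{t_j}\,\Psi_j(X^i_{t_j})^{-1/2},\\
 V^i_{j+1}&=X^i_{t_j}+\rho\,\eta^i_j\,\Delta B^i_j
      +\rhobar\sqrt{(\eta^i_j)^2-c_{min}^2}\;\Delta\bB^i_j,\\
 X^i_{t_{j+1}}&=V^i_{j+1}+\rhobar\,c_{min}\,\Delta Z^i_j .
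\end{aligned}
\end{equation}
The function $\Psi_j$ stands in for the conditional expectation. Let
$\varphi_\lambda$ be the centred Gaussian density of variance
$\lambda=c_{min}^2\rhobar^2h$. Then $\Psi_0=\E[\xi_0^2]$ and, for $j\ge1$,
\begin{equation}\label{Eq:Psi}
 \Psi_j=\frac{q_j+\delta}{p_j+\delta},\qquad
 p_j(x)=\frac1N\sum_{k=1}^N\varphi_\lambda(x-V^k_j),\qquad
 q_j(x)=\frac1N\sum_{k=1}^N(\xi^k_{t_j})^2\varphi_\lambda(x-V^k_j).
\end{equation}
In the notation of \cite{FJWZ}, $X^i_{t_j}$ is $\widetilde X^{h,(i),N,\delta}_{jh}$
and $V^i_j$ is $\widetilde X^{h,(i),N,\delta}_{jh-h/2}$.

\begin{atheo}\label{Thm:A}
Suppose Assumptions \ref{Ass:rho} and \ref{Ass:coeff} hold, and let $f$ have three
weak derivatives of polynomial growth. For every $\gamma\in(0,1)$ there is a
constant $C$, independent of $h$, $\delta$, $N$ and $\rho$, such that
\[
 \bigl|\E[f(X^1_T)]-\E[f(Y_T)]\bigr|\le C\bigl(h+\delta^{1-\gamma}\bigr).
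\]
\end{atheo}

The main result of \cite{FJWZ} (Theorem A there, stated precisely as Theorem 5.4)
is the same estimate for $\delta,h\in(0,1/2)$, with the additional term
\begin{equation}\label{Eq:old}
 \frac1{\sqrt N}\,\delta^{-1}
 \exp\Bigl(\frac T2h^{-1}\log\bigl(C\delta^{-1}h^{-1/2}\bigr)\Bigr)
\end{equation}
on the right. It is therefore contained in Theorem \ref{Thm:A}.

The proof in \cite{FJWZ} estimates the error of a mean-field scheme and then
couples that scheme to the particles. The coupling needs Lipschitz bounds for
$\Psi_j$ in space and in the measure, and a Gronwall argument turns these into
\eqref{Eq:old}. We use neither the mean-field scheme nor any regularity of
$\Psi_j$. Given the half-step positions and the volatilities, $p_j$ is
\emph{exactly} the density of a uniformly chosen particle, and $q_j$ is that
density weighted by $\xi^2$. So $q_j/p_j$ is the exact conditional expectation for
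the finite system. The usual weak error expansion can then be applied to the
particles themselves.

The ingredients have the following origins. The half-step scheme, and its formula
for the conditional expectation as a ratio of Gaussian convolutions, are due to
Zhou \cite{Zhou}; see also \cite[Lemma 4.5]{FJWZ}. Muguruza \cite{Muguruza} has a
related formula with particle-dependent variances. Our step is to use this formula
conditionally, at finite $N$. The resulting cancellation is the one that makes the
balance heuristic of multiple importance sampling unbiased \cite{VG}. The
expansion along the backward equation is that of Talay \& Tubaro \cite{TT}, also
used in \cite{FJWZ}, and we handle $\delta$ by a spatial cut-off, as in
\cite[Lemma 4.8]{FJWZ}. A pricing error is also bounded through an orthogonality
property of the calibration defect in \cite[Proposition 2.1]{BBHS}, for a
regression method with exact expectations. Our derivative bounds come from
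Bernstein's classical method.

Section \ref{Sec:calibration} computes the calibration defect, and Section
\ref{Sec:weak} deduces Theorem \ref{Thm:A}. Section \ref{Sec:MC}, which is not
needed for that proof, bounds the error of the Monte Carlo average. The derivative
bounds are proved in the Appendix. No result of \cite{FJWZ} is used.

\section{Notation}

Fix $K\ge1$ and $m\in\mathbb N$ such that
\[
 |f^{(k)}|\le Kw\quad(0\le k\le3),\qquad\text{where } w(x)=(1+|x|)^m .
\]
We write $A\lesssim A'$ for $A\le CA'$. The constant $C$ may depend only on
$T,x_0,a,b,c,\gamma,K,m$ and on upper bounds for $\sigma$, $|\partial_t\sigma|$ and
$|\partial_x^k\sigma|$, $k\le4$. Martingales refer to the filtration generated by
all $3N$ Brownian motions. The space $C_b^\infty$ consists of the smooth functions
whose derivatives of every order, including order zero, are bounded.

\section{Calibration with Finitely Many Particles}\label{Sec:calibration}

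Since $p_j>0$ and $a^2p_j\le q_j\le b^2p_j$, we have $a^2\le\Psi_j\le b^2$ and
$2c_{min}\le\eta^i_j\le b\|\sigma\|_\infty/a$. In particular \eqref{Eq:scheme} is
well defined, also for $\delta=0$. We interpolate on $[t_j,t_{j+1}]$ by
\[
 dX^i_s=\rho\,\eta^i_j\,dB^i_s+\rhobar\sqrt{(\eta^i_j)^2-c_{min}^2}\;d\bB^i_s
        +\rhobar\,c_{min}\,dZ^i_s .
\]
Then $X^i$ is a continuous martingale with
$d\langle X^i\rangle_s=(\eta^i_j)^2ds$. By the Burkholder--Davis--Gundy
inequality, for each $r\ge1$,
\begin{equation}\label{Eq:moments}
 \sup_{s\le T}\E\bigl[|X^i_s|^r\bigr]\le C_r\qquad\text{uniformly in }i,h,\delta,N,\rho .
\end{equation}

For a measurable function $g$ with $|g|\lesssim w$, define the
\emph{calibration defect}
\[
 D_j(g)=\frac1N\sum_{i=1}^N g(X^i_{t_j})
 \biggl(\frac{(\xi^i_{t_j})^2}{\Psi_j(X^i_{t_j})}-1\biggr).
\]
Note that $D_0(g)=0$, because $\xi_0$ is almost surely constant. For $j\ge1$, let
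$\G_j$ be the $\sigma$-field generated by $(V^k_j,\xi^k_{t_j})_{k\le N}$.

\begin{lemma}\label{Lem:defect}
For $1\le j<n$,
\begin{equation}\label{Eq:identity}
 \E[D_j(g)|\G_j]=\int_\R g\,\frac{\delta\,(q_j-p_j)}{q_j+\delta}\,dx,
\end{equation}
and the $L^2$ norm of this random variable is $\lesssim\delta^{1-\gamma}$.
\end{lemma}

\begin{proof}
The increments $(\Delta Z^i_{j-1})_{i\le N}$ are independent of $\G_j$. Hence,
given $\G_j$, the position $X^i_{t_j}$ has density
$\varphi_\lambda(\cdot-V^i_j)$, while $\xi^i_{t_j}$ and the function $\Psi_j$ are
known. Therefore
\[
 \E[D_j(g)|\G_j]
 =\int_\R g(x)\,\frac1N\sum_{i=1}^N
   \biggl(\frac{(\xi^i_{t_j})^2}{\Psi_j(x)}-1\biggr)\varphi_\lambda(x-V^i_j)\,dx
 =\int_\R g\,\Bigl(\frac{q_j}{\Psi_j}-p_j\Bigr)dx .
\]
Inserting $\Psi_j=(q_j+\delta)/(p_j+\delta)$ gives \eqref{Eq:identity}, which
vanishes if $\delta=0$.

Let $\delta>0$. From $|q_j-p_j|\le b^2p_j$ and $q_j+\delta\ge a^2(p_j+\delta)$ we
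see that the fraction in \eqref{Eq:identity} is at most
$(b/a)^2\min(\delta,p_j)$ in absolute value. Put $\kappa=(m+1)/\gamma$. We bound
the minimum by $\delta$ where $|x|\le\delta^{-1/\kappa}$, and by
$p_j\le\delta|x|^\kappa p_j$ elsewhere. This yields
\[
 \bigl|\E[D_j(g)|\G_j]\bigr|
 \lesssim\delta^{1-\gamma}+\delta\int_\R w(x)|x|^\kappa p_j(x)\,dx
 =\delta^{1-\gamma}+\frac\delta N\sum_{i=1}^N
   \E\bigl[w(X^i_{t_j})|X^i_{t_j}|^\kappa\,\big|\,\G_j\bigr].
\]
The last conditional expectations are bounded in $L^2$ by \eqref{Eq:moments}.
\end{proof}

\section{Weak Error for the Particle Scheme}\label{Sec:weak}

Let $Y^{t,x}$ solve the equation in \eqref{Eq:target} from $x$ at time $t$, and set
\[
 u(t,x)=\E\bigl[f(Y^{t,x}_T)\bigr],\qquad L=\partial_t+\tfrac12\sigma^2\partial_x^2 .
\]
We need one estimate of standard type for $u$. It does not involve the particles
and is proved in the Appendix.

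\begin{lemma}\label{Lem:u}
Assume in addition that $\sigma\in C_b^\infty$ and $f\in C_c^\infty$. Then
$u\in C_b^\infty([0,T]\times\R)$, $Lu=0$, and
\[
 |\partial_xu|+|\partial_x^2u|+|\partial_x^3u|+\sqrt{T-t}\;|\partial_x^4u|\lesssim w .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
\emph{Smooth data.} Suppose first that Lemma \ref{Lem:u} applies. Fix $i$ and $j$,
and let $\Lambda=\partial_t+\frac12(\eta^i_j)^2\partial_x^2$, whose coefficient is
known at time $t_j$. Since $Lu=0$,
\[
 \Lambda u=\tfrac12\bigl((\eta^i_j)^2-\sigma^2\bigr)\partial_x^2u,\qquad
 \partial_t\partial_x^2u=-\tfrac12\partial_x^2\bigl(\sigma^2\partial_x^2u\bigr).
\]
Thus $\Lambda^2u$ is a combination of $\partial_x^2u$, $\partial_x^3u$ and
$\partial_x^4u$ with bounded coefficients, and
$|\Lambda^2u(s,x)|\lesssim(T-s)^{-1/2}w(x)$.

The function $U=u+(t_{j+1}-s)\Lambda u$ satisfies
$\Lambda U=(t_{j+1}-s)\Lambda^2u$ and $|\partial_xU|\lesssim w$. It\^o's formula
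for $U(s,X^i_s)$ on $[t_j,t_{j+1}]$ reads
\begin{align*}
 u(t_{j+1},X^i_{t_{j+1}})-u(t_j,X^i_{t_j})=h\,\Lambda u(t_j,X^i_{t_j})
 &+\int_{t_j}^{t_{j+1}}(t_{j+1}-s)\,\Lambda^2u(s,X^i_s)\,ds\\
 &+\int_{t_j}^{t_{j+1}}\partial_xU(s,X^i_s)\,dX^i_s .
\end{align*}
By the definition of $\eta^i_j$, the average over $i$ of the first term on the
right is $hD_j(g_j)$, where $g_j=\frac12(\sigma^2\partial_x^2u)(t_j,\cdot)$ and
$|g_j|\lesssim w$. Summing over $j$ and averaging over $i$, we obtain
\begin{equation}\label{Eq:expansion}
 \frac1N\sum_{i=1}^Nf(X^i_T)-\E[f(Y_T)]
 =h\sum_{j=1}^{n-1}D_j(g_j)+R+\frac1N\sum_{i=1}^N\int_0^TH^i_s\,dX^i_s .
\end{equation}
Here $|H^i_s|\lesssim w(X^i_s)$ and, by \eqref{Eq:moments},
\[
 \|R\|_{L^2}\lesssim h\int_0^T(T-s)^{-1/2}\max_{i\le N}\|w(X^i_s)\|_{L^2}\,ds\lesssim h .
\]
Take expectations in \eqref{Eq:expansion}. The particles are exchangeable, so the
left side becomes $\E[f(X^1_T)]-\E[f(Y_T)]$. The stochastic integrals are centred,
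and $|\E[D_j(g_j)]|\lesssim\delta^{1-\gamma}$ by Lemma \ref{Lem:defect}. Since
$nh=T$, the estimate follows.

\emph{General data.} Extend $\sigma$ constantly in time outside $[0,T]$ and mollify
it; mollify $f$ and cut it off smoothly. This gives $\sigma_\eps\in C_b^\infty$
converging uniformly to $\sigma$, and $f_\eps\in C_c^\infty$ converging locally
uniformly to $f$. The bounds on which our constants depend are preserved, with $K$
replaced by a fixed multiple. So the estimate holds for $(\sigma_\eps,f_\eps)$,
uniformly in $\eps$.

Now let $\eps\to0$ with $h,\delta,N$ fixed. The particle positions converge almost
surely, as \eqref{Eq:scheme} consists of finitely many continuous operations. The
terminal value of \eqref{Eq:target} converges in $L^2$, by Gronwall's lemma. All
moments are bounded uniformly in $\eps$. Hence the payoffs converge in $L^2$ to
$f(X^i_T)$ and $f(Y_T)$, and the estimate passes to the limit.
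\end{proof}

\begin{remark}
Theorem \ref{Thm:A} is a statement about time marginals, which is why it can hold
for small $N$. For $N=1$ and $\delta=0$, for example, $\Psi_j=(\xi^1_{t_j})^2$ and
\eqref{Eq:scheme} is in law the Euler scheme for $Y$. We do not reprove the
pathwise comparison with the mean-field scheme \cite[Theorem 5.2]{FJWZ}, which is
an intermediate step there, nor the separate result on the Nadaraya--Watson scheme
\cite[Theorem 7.2]{FJWZ}.
\end{remark}

\section{Monte Carlo Error}\label{Sec:MC}

In practice one averages the payoff over a single run of the particle system. The
expansion \eqref{Eq:expansion} controls this average as well, again without
propagation of chaos.

\begin{theorem}\label{Thm:MC}
Under the hypotheses of Theorem \ref{Thm:A},
\[
 \biggl\|\frac1N\sum_{i=1}^Nf(X^i_T)-\E[f(Y_T)]\biggr\|_{L^2}
 \lesssim h+\delta^{1-\gamma}+\frac1{\sqrt N}.
\]
\end{theorem}

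\begin{proof}
By the $L^2$ approximation above, we may assume smooth data and use
\eqref{Eq:expansion}. We already know that $\|R\|_{L^2}\lesssim h$. The stochastic
integrals are bounded in $L^2$, and they are orthogonal because
$\langle X^i,X^k\rangle=0$ for $i\ne k$. Their average thus has norm
$\lesssim N^{-1/2}$.

Given $\G_j$, the $i$-th summand of $D_j(g_j)$ is a function of $\Delta Z^i_{j-1}$
alone. The summands are therefore conditionally independent. Their second moments
are bounded by \eqref{Eq:moments}, so
\[
 \bigl\|D_j(g_j)-\E[D_j(g_j)|\G_j]\bigr\|_{L^2}\lesssim N^{-1/2}.
\]
With Lemma \ref{Lem:defect} we get
$\|D_j(g_j)\|_{L^2}\lesssim\delta^{1-\gamma}+N^{-1/2}$, and it remains to sum over
$j$.
\end{proof}

A root mean square error of order $\eps$ is thus reached with $h\approx\eps$,
$\delta\le\eps^2$ and $N\approx\eps^{-2}$. To make \eqref{Eq:old} that small one
would need $\log N$ of order $\eps^{-1}\log(1/\eps)$.

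\section{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lem:u}]
For $\sigma\in C_b^\infty$ and $f\in C_c^\infty$, it is classical that
$u\in C_b^\infty$ and $Lu=0$. This is Kolmogorov's backward equation, together
with differentiation of $Y^{t,x}$ in $x$ under the expectation
\cite[Chapter~5]{Friedman}. We use only this qualitative fact and derive the bound
by Bernstein's method.

Write $u_k=\partial_x^ku$. For $1\le k\le4$, differentiating $Lu=0$ gives
\[
 Lu_k=-\frac12\sum_{l=1}^k\binom kl\,\partial_x^l(\sigma^2)\,u_{k+2-l},
 \qquad\text{so that}\qquad |Lu_k|\lesssim\sum_{l=2}^{k+1}|u_l| .
\]
By $\sigma\ge c$ and Young's inequality,
\[
 L(u_k^2)=\sigma^2u_{k+1}^2+2u_k\,Lu_k\ \ge\ \frac{c^2}2\,u_{k+1}^2-C\sum_{l=1}^ku_l^2 .
\]
Now consider
\[
 F=u_1^2+u_2^2+u_3^2+\frac{c^2}2(T-t)\,u_4^2 .
\]
In $LF$, differentiating the factor $T-t$ produces $-\frac{c^2}2u_4^2$, which is
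cancelled by the positive term in the bound for $L(u_3^2)$. All other negative
terms are bounded by a multiple of $F$. Hence $LF\ge-CF$, and by It\^o's formula
$e^{Cs}F(s,Y^{t,x}_s)$ is a submartingale on $[t,T]$. Since
$F(T,\cdot)=(f')^2+(f'')^2+(f''')^2\le3K^2w^2$, we conclude that
\[
 F(t,x)\le e^{CT}\,\E\bigl[F(T,Y^{t,x}_T)\bigr]
 \lesssim w(x)^2\,\E\bigl[w(Y^{t,x}_T-x)^2\bigr]\lesssim w(x)^2 .
\]
Here we used $w(y)\le w(x)w(y-x)$ and then the Burkholder--Davis--Gundy
inequality.
\end{proof}

\end{document}
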